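# Gaussian and intermediate tails of the ETH envelope function in defect Ising chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The off-diagonal matrix elements of local observables in chaotic spin chains are usually reported to decay exponentially with the energy difference $\omega$. We determine the true asymptotic decay for the defect Ising chain. For any local perturbation of the transverse-field Ising chain, the off-diagonal weight of every eigenstate obeys a Gaussian bound. Its width is a ratio of elliptic integrals and does not depend on the perturbation. The bound is attained at every nonzero temperature for positive longitudinal defects, and also for almost every local perturbation. For defects at sparse positions $x_m\sim\alpha m^p$, the weight decays as $\exp[-c\,\omega^{2p/(p+1)}(\ln\omega)^{1/(p+1)}]$, with $c$ given exactly. Every decay exponent between 1 and 2 therefore occurs in a nearest-neighbour chain.

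## I. Introduction

How much of a Hamiltonian's structure can be read from the matrix elements of one observable? In the eigenstate thermalization hypothesis (ETH) [1], these elements are written as

$$O_{ij}=\langle E_i|O|E_j\rangle=O(E_i)\delta_{ij}+f(E_i,E_j)\,r_{ij},$$

where the $r_{ij}$ have zero mean and unit variance. Random matrix theory gives a flat envelope $f$. Wang, Wang and Wang [2] found numerically that $f$ instead decays exponentially at large $\omega=|E_i-E_j|$ in an Ising chain with two longitudinal defects. They attributed the decay to the small number of generators in a realistic Hamiltonian, and left the quantitative relation open.

Locality is known to give an exponential upper bound [3,4], which improves to $e^{-c\,\omega\ln\omega}$ in one dimension [5–7]. The operator growth hypothesis [8] proposes that chaotic systems saturate these bounds. For an Ising chain with a longitudinal field on every site, Cao [9] proved infinite-temperature moment bounds of this order, with unequal upper and lower constants. Sirker [10] resolved the lower bound by operator length. Cao also posed the problem of identifying analytically an interacting model with slower growth.

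Less is known for local defects, although one defect can produce chaotic level statistics and ETH [11,12]. Noh [13] observed Lanczos coefficients $b_n\sim\sqrt n$ for a weak single-site field in the Ising chain. He left open whether a strong field causes a transition to $b_n\sim n/\ln n$. Recent work on impurities in free fermions treats real-time spreading [14] and gives factorial bounds on nested commutators [15].

In this paper we obtain the leading asymptotics of the tail, including its constant, for both local and sparse defects. Two ingredients are taken from earlier work. One is Cao's sign-free representation, together with his growth path and his particle picture of the clean chain [9]. The other is the Toda equation for the clean autocorrelation function [16,17]. The new steps are a reflection inequality that compares an arbitrary defect with the clean chain, and a decoupling of distant defects that preserves the leading constant.

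Section II states the results, Sec. III proves them, and Sec. IV discusses their scope.

## II. Exact results for the tail of the envelope function

### A. In a chain with local defects

Let $X_l,Y_l,Z_l$ be the Pauli matrices. For $B,J>0$ we consider

$$H=H_0+V,\qquad H_0=\frac B2\sum_l X_l+\frac J2\sum_l Z_lZ_{l+1}.\tag{1}$$

The model of Ref. [2] has $B=0.9$, $J=1$, $V=\frac12(1.11\,Z_1+0.6\,Z_5)$ and $O=X_7$.

We use a form of the envelope that is defined whether or not ETH holds. Let $p_j$ be the Gibbs weights at temperature $0<T\le\infty$. Let $\mu_T$ be any weak limit point, along growing open chains $[-N,N]$, of

$$\sum_{i,j}p_j\,|O_{ij}|^2\,\delta_{E_i-E_j},$$

and set $W_T(\omega)=\mu_T([\omega,\infty))$. Under ETH, $\mu_T$ has density $f^2$ times the density of final states.

The relevant frequency scale $\Omega$ is defined by

$$\Omega^2=\frac{\int_0^{\pi/2}y(\theta)\,d\theta}{\int_0^{\pi/2}y(\theta)^{-1}\,d\theta},\qquad y(\theta)=\sqrt{B^2\cos^2\theta+J^2\sin^2\theta}.\tag{2}$$

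**Theorem 1.** *Let $V=V^\dagger$ and $O$ be supported in a fixed finite interval.*

*(a) There are constants $C,c>0$, depending only on $B,J,V,O$, with the following property. For every open chain containing that interval, every eigenstate $j$ and every $\omega\ge C$,*

$$\sum_{i:\,|E_i-E_j|\ge\omega}|O_{ij}|^2\le C\exp\left[-\frac{(\omega-C)^2}{2\Omega^2}\right].\tag{3}$$

*On a ring of $N$ spins, the same bound holds for $C\le\omega\le cN$.*

*(b) Let $O$ be a Pauli string other than the identity, and let $V=\frac12\sum_l d_lZ_l$ with $d_l\ge0$, not all zero. Then, for every $0<T\le\infty$,*

$$-\ln W_T(\omega)\sim\frac{\omega^2}{2\Omega^2}\qquad(\omega\to\infty).\tag{4}$$

*(c) For such $O$, Eq. (4) also holds for Lebesgue-almost every Hermitian $V$ on any given finite interval.*

For the model of Ref. [2], Eq. (2) gives $\Omega\approx0.95$, so $-\ln W_T(\omega)$ is asymptotically about $0.55\,\omega^2$. Without defects, $X_7$ is a fermion bilinear and has no weight beyond $2(B+J)$. The defects thus create the tail, but their number, positions and strengths do not affect its leading form.

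### B. For sparse defects

We now let the number of integrability-breaking terms be infinite. Take integers $0<x_1<x_2<\cdots$ and

$$V=\frac12\sum_{m\ge1}d_mZ_{x_m},\qquad 0<d_-\le d_m\le d_+<\infty.\tag{5}$$

Assume that, for some $p>1$ and $\alpha,c>0$,

$$x_m\sim\alpha m^p,\qquad x_{m+1}-x_m\ge c\,m^{p-1}.\tag{6}$$

An example is $x_m=\lceil m^p\rceil$.

**Theorem 2.** *Under (5) and (6), for every Pauli string $O$ other than the identity and every $0<T\le\infty$,*

$$-\ln W_T(\omega)\sim\frac{p+1}{p}\,\bigl(4p\alpha\ln\omega\bigr)^{\frac1{p+1}}\left(\frac{\omega^2}{2\Omega^2}\right)^{\frac p{p+1}}.\tag{7}$$

Equations (4) and (7) also hold with $W_T(\omega)$ replaced by $\mu_T([\omega,(1+\epsilon)\omega])$, for any fixed $\epsilon>0$.

The right side of (7) is asymptotic to

$$\min_{m\ge1}\left[\frac{\omega^2}{2m\Omega^2}+4x_m\ln\omega\right].$$

The first term is the cost of sharing the energy among $m$ Gaussian defects. The second is the cost of reaching them. As $p$ ranges over $(1,\infty)$, the exponent $2p/(p+1)$ takes every value in $(1,2)$.

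## III. Derivation of the results

Let $\tau$ be the normalized trace, $\langle A,A'\rangle=\tau(A^\dagger A')$, $\mathcal L=[H,\cdot\,]$ and $g=B+J$. The letters $\beta$ and $s$ denote imaginary times. We write

$$O(\beta)=e^{\beta H}Oe^{-\beta H},\qquad M_T(s)=\int e^{s\omega}\,d\mu_T(\omega).$$

Then $M_T(2\beta)$ is the thermal expectation of $O(\beta)^\dagger O(\beta)$, and $M_\infty(s)=\langle O,e^{s\mathcal L}O\rangle$.

We use Araki's estimate [5] in the following form. In a chain with bounded finite-range interactions, $e^{zH}Ae^{-zH}$ is bounded uniformly in the chain length and in the position of the local operator $A$, for $z$ in compact sets. It also converges in norm as the chain grows. In particular, $M_T$ is the limit of its finite-volume versions.

For an expansion $A=\sum_Pc_PP$ in Pauli strings and $\lambda\ge1$, define

$$\mathcal N_\lambda(A)=\sum_P|c_P|\,\lambda^{r(P)}\ \ge\|A\|.$$

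Here $r(P)$ is the least $r\ge0$ such that $P$ is supported in $[-r,r]$. Constants $C$ may change from line to line, but never depend on $\beta$, $s$ or the chain length.

### A. Histories of Pauli strings

Write each term of $H$ as $\frac t2Q$, with $Q$ a Pauli string. Its commutator with a string $P$ is $tQP$ if the two anticommute, and zero otherwise.

A *history* of duration $\beta$ is a sequence of terms applied at times $0<u_1<\dots<u_n<\beta$, each anticommuting with the current string. Its weight is $\prod_i|t_i|\,du_i$. Expanding $e^{\beta\mathcal L}$ shows that the total weight of histories from $P$ to $P'$ bounds $|\langle P',e^{\pm\beta\mathcal L}P\rangle|$. This remains true for complex couplings.

For nonnegative longitudinal fields there are no cancellations [9]. To see this, use the basis $P_{c,a}=\prod_lZ_l^{c_l}\prod_l(-X_l)^{a_l}$, with exponents taken modulo 2. For $Z^e=\prod_lZ_l^{e_l}$ and the unit vector $\delta_l$,

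$$[Z^e,P_{c,a}]=\bigl(1-(-1)^{a\cdot e}\bigr)P_{c+e,a},\qquad [X_l,P_{c,a}]=\bigl(1-(-1)^{c_l}\bigr)P_{c,a+\delta_l}.$$

Thus $\mathcal L$ is a symmetric matrix with nonnegative entries. Removing terms from $H$ can only lower the entries of $e^{s\mathcal L}$. If $O$ is joined to $P$ by $n$ allowed steps, each with $t\ge t_->0$, then

$$M_\infty(s+2u)\ge\left[\frac{(t_-u)^n}{n!}\right]^2\langle P,e^{s\mathcal L}P\rangle.\tag{8}$$

On a defect-free segment of $w$ spins, introduce the Majorana operators

$$\gamma_{2l-1}=X_1\cdots X_{l-1}Z_l,\qquad\gamma_{2l}=X_1\cdots X_{l-1}Y_l.$$

Up to a phase, each string equals $\prod_{k\in S}\gamma_k$ for a unique $S\subset\{1,\dots,2w\}$. We regard $S$ as a configuration of particles. We have $X_l\propto\gamma_{2l-1}\gamma_{2l}$ and $Z_lZ_{l+1}\propto\gamma_{2l}\gamma_{2l+1}$. Each clean term therefore moves a particle across a bond $(k,k+1)$ to an empty site, with weight

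$$t_k=B\quad(k\text{ odd}),\qquad t_k=J\quad(k\text{ even}).$$

The string $Z_l$ corresponds to the step configuration $\{k\le2l-1\}$.

Particles never pass one another, so a history splits uniquely into world lines, and its weight is the product of their weights. We repeatedly use two facts.

* **Deletion.** Removing world lines from an allowed history leaves an allowed history. Hence the weight of a class of histories is at most the total weight of the possible removed lines times that of the possible remainders.
* **One line.** Given its starting site and a time interval of length at most $\beta$, the paths with $n$ hops have total weight at most $(g\beta)^n/n!$. Those with at least $n$ hops have weight at most $2^{-n}e^{2g\beta}$.

### B. Relevance of the clean chain

On the infinite line, let $F_k(s)$ be the weight of histories of duration $s$ from the step $\{j\le k\}$ back to itself. It depends only on the parity of $k$. The function $F_1$ is the imaginary-time autocorrelation of $Z_l$ under $H_0$, and $F_0$ is obtained from it by exchanging $B$ and $J$. The next lemma follows from the known exact solution [16,17]. We include a short proof.

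**Lemma 1.** *For $k=0,1$, $\ln F_k(s)=\frac12\Omega^2s^2+O(1)$.*

*Proof.* Start on a finite line, with hopping matrix $h_{k,k+1}=h_{k+1,k}=t_k$. Nearest-neighbour exclusion hopping is free-fermion hopping, so $F_k=\det[(e^{sh})_{ij}]_{i,j\le k}$.

Only bond $k$ can act on the step. Hence $F_k'/t_k$ is the minor in which row $k$, or equally column $k$, is replaced by $k+1$. Likewise $F_k''/t_k^2$ is the minor in which both are replaced. The Desnanot–Jacobi identity gives

$$F_kF_k''-F_k'^2=t_k^2F_{k-1}F_{k+1}.$$

By Araki's estimate we may pass to the infinite line, where $F_{k-1}=F_{k+1}$. With $\phi=\ln(F_0/F_1)$,

$$(\ln F_1)''=B^2e^{2\phi},\qquad\phi''=J^2e^{-2\phi}-B^2e^{2\phi},\qquad\phi(0)=\phi'(0)=0.$$

Thus $y=Be^\phi$ is even and periodic. It oscillates between $B$ and $J$ according to $y'^2=(y^2-B^2)(J^2-y^2)$, and is constant if $B=J$. The substitution $y=y(\theta)$ gives $ds=d\theta/y$, so the mean of $y^2$ is $\Omega^2$.

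The function $(\ln F_1)''-\Omega^2$ is therefore even and periodic with mean zero. Its second antiderivative from 0 is bounded. This proves the claim for $F_1$, and the claim for $F_0$ follows because $\phi$ is bounded. ∎

### C. Bounds in an uncoupled representation

Choose a set of spins, called the *core*, that contains the supports of $O$ and $V$. Its complement consists of clean segments. The terms of $H$ are then core terms, segment terms, and *links* $\frac J2Z_lZ_{l+1}$ between the core and a segment.

A link at the first spin of a segment multiplies the segment's string by $Z_1=\gamma_1$. It therefore creates or removes a particle at site 1.

A link at the last spin multiplies the string by $Z_w\propto\gamma_{2w}\Pi$, where $\Pi=\prod_{l=1}^wX_l$. Since $\Pi$ commutes with all segment terms, we may discard this factor each time it appears. That link then creates or removes a particle at site $2w$.

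We obtain an upper bound by allowing core terms and links to act at any time, whether or not they anticommute with the string. The weight then factorizes. The core contributes $e^{v\beta}$, where $v$ is the sum of $|t|$ over its terms. Each segment starts empty and has a *source* of weight $J$, which creates or removes particles, at each end that touches the core.

For a segment with one source, placed at site 1, let $a_S(\beta)$ be the weight of histories from $\emptyset$ to $S$. With $\max\emptyset=0$, set

$$G_\lambda(\beta)=\sum_Sa_S(\beta)\,\lambda^{\max S}.$$

**Lemma 2.** *Uniformly in the length of the segment,*

$$a_\emptyset(s)^2\le e^{2Js}F_0(s),\tag{9}$$

$$G_\lambda(\beta)\le C\exp\left[\tfrac12\Omega^2\beta^2+(\lambda+2)g\beta\right].\tag{10}$$

*A segment with two sources and $w\ge1+3g\beta$ spins has total weight at most $e\,G_1(\beta)^2$.*

*Proof.* Let $\eta$ list the times and types (creation or removal) of the source events. Give a list of $n$ events the measure $d\nu=J^n\,du_1\cdots du_n$. The total mass of $\nu$ is $e^{2Js}$. Let $z(\eta)$ be the weight of the hops that are compatible with $\eta$ and lead from $\emptyset$ to $\emptyset$. Then $a_\emptyset(s)=\int z\,d\nu$.

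Now cut a history contributing to $F_0$ at bond 0, whose weight is $J$. The particles on the right form a one-source history. The holes on the left, reflected by $k\mapsto1-k$, form another. A hop across the cut creates a particle and a hole together, or removes both. The two histories therefore share the same list $\eta$ and are otherwise independent. Restricting both halves to the length of the segment gives

$$\int z^2\,d\nu\le F_0(s).$$

The Cauchy–Schwarz inequality now gives (9).

For (10), delete the line of the rightmost surviving particle, if there is one. This gives

$$G_\lambda\le\left(1+J\int_0^\beta\lambda e^{\lambda gu}\,du\right)G_1\le e^{\lambda g\beta}G_1.\tag{11}$$

Put $r=\lceil2g\beta/\ln2\rceil$. By (11) with $\lambda=2$, the configurations with $\max S>r$ carry at most half of $G_1$. There are at most $2^r$ other configurations. The hopping and source weights are symmetric, so $\sum_Sa_S(\beta)^2=a_\emptyset(2\beta)$. Therefore

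$$G_1\le2^{1+r/2}\,a_\emptyset(2\beta)^{1/2}\le3e^{(g+J)\beta}F_0(2\beta)^{1/4}.$$

Lemma 1 and (11) give (10).

With two sources, sort the lines into those that visit only the left end, only the right end, or both ends. Each of the first two classes forms a one-source history. A line of the third class makes at least $2w-1$ hops. Summing over its starting end, its creation time and its possible removal time, its total weight is

$$\chi\le2J\beta(1+J\beta)\,2^{1-2w}e^{2g\beta}\le4^{1-w}e^{4g\beta}\le1.$$

Unordered collections of such lines contribute at most $e^\chi\le e$. ∎

### D. From imaginary time to frequency

The next lemma converts growth estimates into tails, and also removes the restriction to infinite temperature.

**Lemma 3.** *Let $\Gamma(\beta)$ be continuous and regularly varying with index $q>1$. Suppose that, as $\beta\to\infty$,*

$$\ln\mathcal N_\lambda(O(\beta))\le(1+o(1))\Gamma(\beta),\qquad\ln M_\infty(2\beta)\ge(2-o(1))\Gamma(\beta).\tag{12}$$

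*The first bound is assumed for each fixed $\lambda\ge1$, uniformly in the chain length. Then, for every $0<T\le\infty$ and with $\omega=q\Gamma(\beta)/\beta$,*

$$-\ln W_T(\omega)\sim2(q-1)\Gamma(\beta).\tag{13}$$

*The same holds for $\mu_T([\omega,(1+\epsilon)\omega])$.*

*Proof.* We first show that $\ln M_T(2\beta)\sim2\Gamma(\beta)$. The upper bound follows from $M_T(2\beta)\le\sup\|O(\beta)\|^2$, the supremum being over chains.

For the lower bound we use a standard consequence of Araki's estimate. Let $\rho$ be a finite-volume Gibbs state. There is $K\ge1$ such that $\|\rho^{-1/2}U\rho^{1/2}\|\le K$ for every single-site Pauli matrix $U$. A string $U$ on $[-r,r]$ therefore satisfies $U\rho U^\dagger\le K^{2(2r+1)}\rho$. Averaging over all these strings gives

$$\operatorname{Tr}(\rho A^\dagger A)\ge K^{-2(2r+1)}\,\tau(A^\dagger A)$$

for every $A$ supported in $[-r,r]$.

Let $A$ be the part of $O(\beta)$ made of strings with $r(P)\le r$. The remainder has norm at most $\lambda^{-r}\mathcal N_\lambda(O(\beta))$. The triangle inequality gives, in the infinite-volume limit,

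$$M_T(2\beta)^{1/2}\ge K^{-(2r+1)}M_\infty(2\beta)^{1/2}-2\lambda^{-r}\sup\mathcal N_\lambda(O(\beta)).$$

Choose $r=\lceil\delta\Gamma(\beta)\rceil$ and $\lambda=eK^2$. By (12), the second term is negligible compared with the first. Letting $\delta\to0$ proves the lower bound.

Now restrict $\mu_T$ to $[0,\infty)$, normalize it, and consider the variable $\xi=\omega\beta/\Gamma(\beta)$. At speed $2\Gamma(\beta)$, its scaled cumulant generating function tends to $t^q$ for $t>0$. For $t\le0$ it tends to zero, because some bounded interval has positive mass and $\beta=o(\Gamma)$.

This limit is finite and differentiable on $\mathbb R$. The Gärtner–Ellis theorem [18] therefore gives a large deviation principle with rate $(q-1)(\xi/q)^{q/(q-1)}$ for $\xi\ge0$. The rate is continuous and increasing, so evaluating it at $\xi=q$ proves both claims. ∎

### E. Proof for local defects

*Proof of Theorem 1(a).* Take as the core an interval $[-r_0,r_0]$ that contains the supports of $O$ and $V$. An open chain leaves at most two segments, each with one source. By (10),

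$$\mathcal N_\lambda(O(\pm\beta))\le C_\lambda\,e^{\Omega^2\beta^2+C_\lambda\beta}.\tag{14}$$

A ring leaves one segment with two sources. Lemma 2 then gives (14) for $\lambda=1$, provided that $N\ge2r_0+2+3g\beta$.

For each sign,

$$\sum_{i:\,\pm(E_i-E_j)\ge\omega}|O_{ij}|^2\le e^{-2\beta\omega}\,\|O(\pm\beta)\|^2.$$

Choosing $\beta=(\omega-C_1)/(2\Omega^2)$, with $C_1$ the constant of (14) for $\lambda=1$, gives (3). On a ring this choice is admissible when $C\le\omega\le cN$ with $c$ small enough. ∎

*Proof of Theorem 1(b).* We claim that allowed steps join $O$ to some $Z_l$. Represent $O$ by a particle configuration $S$ in a large interval. Clean hops connect any two configurations with the same number of particles.

If $|S|$ is odd, move the particles to $\{1,\dots,|S|\}$, which represents some $Z_l$.

If $|S|=2n$ is even, then $n\ge1$, and $n$ does not change when the interval is enlarged. Choose a site $x$ with $d_x>0$, and move the particles so that the string becomes $X_x\cdots X_{x+n-1}$. The term $Z_x$ can now act. It changes the parity of $|S|$, which reduces this case to the previous one.

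Use (8) with $u=1$, and then remove $V$. This gives $M_\infty(s)\ge c\,F_1(s-2)$ for some $c>0$. By Lemma 1,

$$\ln M_\infty(s)\ge\tfrac12\Omega^2s^2-Cs\qquad(s\ge2).\tag{15}$$

Equations (14) and (15) verify (12) with $\Gamma=\Omega^2\beta^2$ and $q=2$. Equation (13) is then Eq. (4). ∎

*Proof of Theorem 1(c).* Write $V=\frac12\sum_Qv_QQ$, where $Q$ runs over the strings on the given interval, and allow complex coefficients $\mathbf v$. A history contributing to $M_\infty(s;\mathbf v)=\langle O,e^{s\mathcal L}O\rangle$ leaves both segments empty at the end. By (9), this function is entire in $\mathbf v$, and for $\mathbf v$ in any bounded set

$$|M_\infty(s;\mathbf v)|\le e^{Cs}F_0(s).$$

Let $\mathbf v_0$ describe one positive longitudinal field. For a real unit vector $\mathbf n$, set

$$\psi_s(z)=\frac{M_\infty(s;\mathbf v_0+z\mathbf n)}{M_\infty(s;\mathbf v_0)}.$$

Then $\psi_s(0)=1$. By (15) and Lemma 1, $\ln|\psi_s(z)|\le C_Rs$ for $|z|\le2eR$ and $s\ge2$.

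We apply Cartan's minimum modulus theorem [19]. It states that if $\psi$ is holomorphic on $|z|\le2eR$, $\psi(0)=1$ and $0<\epsilon<1$, then

$$\ln|\psi(z)|\ge-\left(2+\ln\frac{3e}{2\epsilon}\right)\ln\max_{|\zeta|=2eR}|\psi(\zeta)|$$

for $|z|\le R$, outside discs whose radii sum to at most $4\epsilon R$.

Take $\epsilon=s^{-2}$ for integer $s\ge2$. The excluded real sets have summable lengths, and $R$ is arbitrary. By the Borel–Cantelli lemma, for almost every real $z$,

$$\ln M_\infty(s;\mathbf v_0+z\mathbf n)\ge\tfrac12\Omega^2s^2-O(s\ln s)$$

along the integers. Since $\mu_\infty$ is symmetric, $M_\infty$ increases on $s\ge0$, so the bound extends to real $s$.

Polar coordinates about $\mathbf v_0$ show that the second condition in (12) holds for almost every real $\mathbf v$. The first condition is (14), and Lemma 3 applies. ∎

### F. Proof for sparse defects

*Proof of Theorem 2.* Define

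$$L=\frac{p+1}{p-1}\ln\beta,\qquad m_*=\left(\frac{\Omega^2\beta^2}{2p\alpha L}\right)^{\frac1{p-1}},\qquad\Gamma=\left(1-\frac1p\right)\Omega^2\beta^2m_*.$$

The function $\Gamma$ is regularly varying with index $q=2p/(p-1)$, and

$$2\alpha m_*^pL=\frac{\Omega^2\beta^2m_*}{p},\qquad\ln\frac{m_*^p}{\beta}\sim L.\tag{16}$$

Set $m_0=\lceil C_0\beta^{1/(p-1)}\rceil$. By (6), all gaps beyond $x_{m_0}$ exceed any prescribed multiple of $\beta$ once $C_0$ is large. Moreover,

$$m_0=o(m_*),\qquad x_{m_0}=o(m_*^p),\qquad\beta x_{m_0}=o(\Gamma).$$

We verify the two conditions in (12).

**Upper bound.** Let the core consist of $[-x_{m_0},x_{m_0}]$ and the single sites $x_j$ with $j>m_0$. Segment $j$ lies between $x_j$ and $x_{j+1}$, and has $w_j=x_{j+1}-x_j-1\ge1+3g\beta$ spins. The last segment of a finite chain may be shorter, but it has only one source.

Classify the histories by the largest $m>m_0$ for which the link $Z_{x_m-1}Z_{x_m}$ acts, setting $m=m_0$ if there is none. For $m_0<j\le m$, let $u_j$ be the first time at which $Z_{x_j-1}Z_{x_j}$ acts, and put $u_{m_0}=0$. Before $u_j$, the string is the identity on all sites $l\ge x_j$. Nothing ever acts on the sites $l\ge x_{m+1}$, so segment $m$ has only one active source.

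Fix $m_0\le j<m$. For the link to act at time $u_{j+1}$, the last spin of segment $j$ must carry the letter $X$ or $Y$. This happens exactly when site $2w_j$ is occupied. The particle there was created at site 1 after time $u_j$, and it is removed at time $u_{j+1}$. Mark its first hop across each of the $2w_j-1$ bonds of the segment.

The marked hops of all segments occur in order from left to right. Their number is

$$n_m=2(x_m-x_{m_0})-3(m-m_0),$$

so their total weight is at most $(g\beta)^{n_m}/n_m!$. Given these hops, the creation, removal and unmarked hops of each selected particle contribute at most $(J\beta)^2e^{g\beta}\le e^{3g\beta}$.

Delete the selected lines and decouple the rest as in Sec. III C. Each crossed segment contributes at most $eG_1^2$. The two outer segments contribute at most $G_\lambda$ each, including their share of the factor $\lambda^{r(P)}$. The core contributes $e^{C\beta(x_{m_0}+m)}$. For large $\beta$, Lemma 2 therefore gives

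$$\mathcal N_\lambda(O(\beta))\le e^{C\beta x_{m_0}}\sum_{m\ge m_0}\lambda^{x_m}\,\frac{(g\beta)^{n_m}}{n_m!}\,e^{m(\Omega^2\beta^2+C\beta)},\tag{17}$$

where $C$ may depend on $\lambda$.

Fix a small $\epsilon>0$. For large $\beta$, each term with $m\le\epsilon m_*$ is at most $\exp(2\epsilon\Omega^2\beta^2m_*)$. For $m=ym_*$ with $y>\epsilon$, we have uniformly

$$n_m=(2+o(1))\alpha m^p,\qquad\ln\frac{n_m}{eg\beta}\ge(1-o(1))L.$$

By (16) and $n!\ge(n/e)^n$, the logarithm of such a term is at most

$$\Omega^2\beta^2m_*\left[(1+o(1))\,y-(1-o(1))\,\frac{y^p}{p}\right].$$

The maximum of this expression is $(1+o(1))\Gamma$. Beyond a fixed value of $y$ the terms are less than $e^{-m}$, and only $O(m_*)$ terms come before that. This proves the first condition in (12).

**Lower bound.** Let $F_1^{(\ell)}$ be the clean autocorrelation of the central $Z$ in an open window of $2\ell+1$ spins.

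If a history contributing to $F_1$ leaves the window, then its rightmost particle or its leftmost hole makes at least $2\ell$ hops. Deleting the line of that particle or hole leaves a history contributing to $F_0$. Hence

$$F_1(s)-F_1^{(\ell)}(s)\le2^{1-2\ell}e^{2gs}F_0(s).$$

The ratio $F_0/F_1$ is bounded. We may thus choose $\ell=O(\beta)$ so that $F_1^{(\ell)}(s)\ge F_1(s)/2$ for all $0\le s\le2\beta$.

Put $m=\lfloor m_*\rfloor$, and let $l$ be the rightmost site in the support of $O$. If the letter there is $Z$, first apply $X_l$. Then apply

$$Z_lZ_{l+1},\ X_{l+1},\ Z_{l+1}Z_{l+2},\ \dots,\ Z_{x_m-1}Z_{x_m}.$$

Every step is allowed, and the resulting string has the letter $X$ at all sites strictly between $l$ and $x_m$. Next apply $Z_{x_j}$ for each $m_0<j<m$. We reach a string $P$ after $n=2x_m+O(m)$ steps, each with $t\ge t_-=\min(B,J,d_-)$.

For large $C_0$ and $\beta$, the windows $[x_j-\ell,x_j+\ell]$ with $m_0<j<m$ are disjoint and lie strictly between $l$ and $x_m$. On each window, $P$ equals $Z_{x_j}\Pi$ up to a phase, where $\Pi$ is the product of the window's $X$ operators.

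Keep only the clean terms inside these windows. They commute with $\Pi$, so

$$\langle P,e^{s\mathcal L}P\rangle\ge F_1^{(\ell)}(s)^{\,m-m_0-1}.$$

Now use (8) with $u=\beta/\ln\beta$ and $s=2\beta-2u$. Lemma 1 and (16) give

$$\begin{aligned}\ln M_\infty(2\beta)&\ge(m-m_0-1)\left[2\Omega^2(\beta-u)^2-C\right]-2n\ln\frac n{t_-u}\\&=2\Omega^2\beta^2m_*-4\alpha m_*^pL-o(\Gamma)\\&=(2-o(1))\Gamma.\end{aligned}$$

This is the second condition in (12).

**Conversion to frequency.** Lemma 3 applies with $\omega=q\Gamma/\beta=2\Omega^2\beta m_*$. Then $\ln\omega\sim L$, and

$$m_*^{p+1}=\frac{\omega^2}{8\Omega^2p\alpha L},\qquad2(q-1)\Gamma=\frac{p+1}{p}\,\frac{\omega^2}{2\Omega^2m_*}.$$

Eliminating $m_*$ gives (7). ∎

## IV. Discussion and conclusions

We have determined the large-frequency tail of the envelope function in the defect Ising chain. With finitely many defects it is Gaussian, and its width is fixed by the clean chain alone. With sparse defects, the rate at which integrability-breaking terms accumulate in space sets the exponent. This gives, for these chains, a quantitative relation of the kind sought in Ref. [2].

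The theorems also determine the growth of the infinite-temperature moments $\nu_{2n}=\int\omega^{2n}\,d\mu_\infty$. Integrating the tails gives

$$\nu_{2n}^{1/2n}\sim\Omega\sqrt{2n/e}\quad\text{in Theorem 1(b,c)},\qquad\nu_{2n}^{1/2n}=n^{\frac{p+1}{2p}+o(1)}\quad\text{in Theorem 2}.$$

These are interacting chains with submaximal moment growth, as asked for in Ref. [9], and they realize every exponent in $[\frac12,1)$.

The Lanczos coefficients of a normalized observable satisfy $b_1^2\cdots b_n^2\le\nu_{2n}$. Theorem 1(a) therefore gives $(b_1\cdots b_n)^{1/n}=O(\sqrt n)$ for every local perturbation. The transition to $b_n\sim n/\ln n$ considered in Ref. [13] does not occur at any field strength. If these chains have chaotic level statistics, as the numerics of Refs. [2,11] indicate, then such statistics do not imply maximal operator growth.

The results have three limitations. First, they are asymptotic, so they do not exclude an approximately exponential decay over the finite frequency range available with 14 spins in Ref. [2]. Second, the matching lower bounds concern thermal averages over frequency windows. They establish neither ETH nor a pointwise formula for $f$. Third, for fields of mixed sign the upper bound (3) always holds, but sharpness is not proved for each individual choice of fields.
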